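\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fmod}{mod}
\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\fo}{\mathfrak o}
\newcommand{\Db}{\mathcal D^b}
\newcommand{\Lo}{\otimes^{\mathbf L}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
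\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\begin{document}

\title[Derived McKay correspondence for regular algebras]{Derived McKay correspondence for Artin-Schelter regular algebras of dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a noncommutative version of the theorem of Bridgeland, King and Reid. Let $R$ be a noetherian Artin-Schelter regular algebra of dimension two or three which is generated in degree one or satisfies a polynomial identity. If a semisimple Hopf algebra $H$ acts inner faithfully on $R$ with trivial homological determinant, then $R^H$ has a smooth noncommutative projective model which is derived equivalent to $R\#H$.
\end{abstract}

\maketitle

\section*{Introduction}

We work over an algebraically closed field $\kk$. Its characteristic is arbitrary in Section 1 and zero elsewhere. Modules are left modules unless we say otherwise, and $\fmod B$ is the category of finitely generated ungraded $B$-modules.

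The McKay correspondence for a finite group $G\subset \mathrm{SL}_d(\kk)$ acting on $R=\kk[x_1,\dots,x_d]$ has two halves. The algebraic half is Auslander's isomorphism $R\#G\cong\End_{R^G}(R)$. The geometric half identifies this algebra with a resolution of the quotient singularity.

\begin{thm}\cite{KV,BKR}\label{BKR}
If $d\le 3$, then $\Spec R^G$ has a projective crepant resolution $Y$ with $\Db(\coh Y)\simeq \Db(\fmod R\#G)$.
\end{thm}

Chan, Kirkman, Walton and Zhang \cite{CKWZ1,CKWZ2} proposed to replace the polynomial ring by an Artin-Schelter (AS) regular algebra $R$, and $G$ by a semisimple Hopf algebra $H$. Let us call an action of $H$ on $R$ \emph{special} if it is homogeneous and inner faithful and has trivial homological determinant. The algebraic half of their program is now complete. The isomorphism $R\#H\cong\End_{R^H}(R)$ for special actions was obtained in dimension two in \cite{CKWZ1}, by Zhu \cite{Zhu} for group actions and coactions on polynomial identity (PI) algebras, by Li and Zhu \cite{LZ} for all PI algebras, and by Sciandra \cite{Sc} for all noetherian $R$. This paper is about the geometric half.

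\begin{ques}\label{question}
Let $H$ act specially on an AS regular algebra $R$ of dimension at most three. Is $R\#H$ derived equivalent to a smooth noncommutative space which is projective over $R^H$ and has the same division ring of fractions?
\end{ques}

Crawford and Sierra \cite{CS} established a derived geometric correspondence for cyclic groups acting on quantum planes. Also in dimension two, Boyarchenko \cite{Bo} quantized the resolutions of Kleinian singularities, and Chan \cite{Ch} studied the McKay correspondence for canonical orders. In dimension three, Van den Bergh's extension \cite[Section 6]{VdB} of Theorem \ref{BKR} applies when $R^H$ is commutative. We know of no general result in dimension three for noncommutative $R^H$.

We answer Question \ref{question} first for PI algebras, where the resolution is a sheaf of orders on a moduli space.

\begin{thm}[Theorem \ref{PI-thm}]\label{intro-PI}
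Let $H$ act specially on a noetherian PI AS regular algebra $R$ of dimension two or three. Then $R^H$ has a projective crepant resolution $(Y,\A)$, where $\A$ is a sheaf of orders in the division ring of fractions of $R^H$, such that
$$\Db(\coh\A)\simeq\Db(\fmod R\#H).$$
\end{thm}

The proof works in every characteristic. Regular algebras of dimension three generated in degree one become PI over finite fields, and by lifting the resolution we remove the PI hypothesis. Smooth projective models are defined in Definition \ref{model}.

\begin{thm}[Theorem \ref{general-thm}]\label{intro-general}
Let $H$ act specially on an AS regular algebra $R$ of dimension two or three generated in degree one. Then $R^H$ has a smooth projective model $\qgr S$ such that
$$\Db(\qgr S)\simeq\Db(\fmod R\#H).$$
\end{thm}

This covers all quantum Kleinian singularities of \cite{CKWZ1} and all special quotients of three-dimensional Sklyanin algebras. The bound on the dimension in Theorem \ref{intro-PI} is necessary, since $\kk^4/\{\pm1\}$ has no crepant resolution.

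The argument of \cite{BKR} applies the new intersection theorem on a fine moduli space. In our situation a general simple $R\#H$-module is isomorphic to $H^m$ as an $H$-module, where $m$ is the PI degree of $R^H$. So for noncommutative $R^H$ a generic stability parameter no longer excludes strictly semistable modules, and a priori one stable module might be a factor of infinitely many of them. Moreover the intersection theorem fails for orders. The main new step is Proposition \ref{finite}, which rules out such factors by combining a determinant with elementary modifications in the manner of Langton \cite{La}. The intersection theorem is then replaced by an Euler characteristic and a twisted trace. The trace is modeled on the splitting argument used for derived splinters \cite{Bh}. Orders over moduli spaces of representations were advocated as partial resolutions by Le Bruyn \cite{LB}. Lifting tilting objects from positive characteristic is a method of Bezrukavnikov and Kaledin \cite{BK}, and our use of indexed algebras follows \cite{GS,Bo}.

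\section{Noncommutative McKay correspondence}

In this section $R$ is a noetherian PI AS regular algebra of dimension $d\in\{2,3\}$, with a special action of a semisimple Hopf algebra $H$. Put $B=R\#H$. Let $e\in H$ be the integral with $\varepsilon(e)=1$, and identify $A=R^H$ with $eBe$.

\subsection{The smash product and its center}

We begin by collecting known facts.

\begin{lem}\label{basic}
\begin{enumerate}
\item $B$ is prime of global dimension $d$. Its center $Z$ is a normal affine graded domain of dimension $d$, and $B$ is a maximal Cohen-Macaulay $Z$-module.
\item Let $Z_0\subseteq Z$ be a graded Noether normalization. The bimodule $\omega=\Hom_{Z_0}(B,Z_0)$ is freely generated on either side by an element $w$ such that the automorphism $\mu$ of $B$ defined by
$$w(ba)=w(a\mu(b))$$
is graded and is the identity on $Z$ and on $H$.
\item Put $\nu=\omega\otimes_B-$. For finite dimensional $B$-modules $E$ and $F$,
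$$\Ext^d_B(E,F)\cong\Hom_B(F,\nu E)^*.$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) We recall the argument of \cite[Section 4.1]{LZ}, which does not depend on the characteristic. By \cite[Theorem 1.1 and Corollary 1.2]{SZ}, $R$ is an Auslander regular Cohen-Macaulay domain. As $B$ is a separable Frobenius extension of $R$, it has global dimension $d$, and all its simple modules have projective dimension $d$. An affine noetherian PI algebra with this property is a product of prime rings, each finite and maximal Cohen-Macaulay over its normal center \cite[Theorem 5.6]{SZ}, \cite{BH}.

A central idempotent $c$ of $B$ lies in $B_0=H$. Replacing $c$ by $1-c$ if necessary, assume $\varepsilon(c)=1$. If $c$ acts as the identity on an $H$-module $V$, then it does so on $B\otimes_HV=R\otimes V$. By inner faithfulness every simple $H$-module occurs in a tensor power of $R$ \cite{PQ}. Hence $c=1$.

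(2) By local duality, $\omega$ is a shift of the graded dual of the top local cohomology of $B$. By \cite[Theorem 0.2]{RRZ}, it is $B$ twisted by a graded automorphism whose restriction to $H$ is the Nakayama automorphism of $H$ composed with the winding automorphism of the homological determinant. The former is inner since $H$ is semisimple, and the latter is trivial. So we get $\mu|_H=\mathrm{id}$ after multiplying $w$ by a unit of $H$. The defining equation shows that $\mu$ fixes $Z$.

(3) We have $\RHom_B(E,B)=\RHom_B(\nu E,\omega)=\RHom_{Z_0}(\nu E,Z_0)=(\nu E)^*[-d]$. Thus $\Ext^d_B(E,F)=(\nu E)^*\otimes_BF$.
\end{proof}

Let $K$ be the fraction field of $Z$, and let $N$ be the degree of the central simple algebra $Q=B\otimes_ZK$. Then $D=eQe$ is the division ring of fractions of $A$, and $Z$ is also the center of $A$. Put $X=\Spec Z$, and let $X^\circ$ be the Azumaya locus of $B$. For a finitely generated right $B$-module $P$ put $\rk P=\dim_K(P\otimes_ZK)/N^2$. We extend $\rk$ additively to complexes, and write $\chi$ for the Euler characteristic over $\kk$. A finite dimensional $B$-module is called \emph{$H$-free} if it is free as an $H$-module.

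\begin{lem}\label{numerical}
The simple $B$-modules over points of $X^\circ$ are $H$-free. If $E$ is $H$-free, then $[E]=0$ in $K_0(B)$, and
\begin{equation}\label{euler}
\chi(P\Lo_BE)=\rk P\cdot\dim E\qquad\text{for all }P\in\Db(\fmod B^{\mathrm{op}}).
\end{equation}
\end{lem}

\begin{proof}
By \cite[\S6, Theorem 7]{Qu}, induction $K_0(H)\to K_0(B)$ is bijective on either side. Its inverse is $H\Lo_B-$. For an idempotent $f\in H$, comparison of Hilbert series gives $\rk fB=\dim fH/\dim H$. So \eqref{euler} holds if and only if the class of $E$ in $K_0(H)$ is proportional to $[H]$. The factor is then the integer $\dim eE$, so this means that $E$ is $H$-free. For $x\in X^\circ$, the equation holds for $B/\mathfrak m_xB$, hence for its simple summand.

Finally, the coordinates of $[E]\in K_0(B)$ are the numbers $\chi(V\Lo_BE)$, where $V$ runs over the simple right modules of $B/B_{\ge1}$. They vanish because $\rk V=0$.
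\end{proof}

\subsection{The moduli space and the order $\B$}

By Lemma \ref{numerical}, $N=m\dim H$ for an integer $m$. Put $V=H^m$ and $G=\Aut_H(V)$. In the affine scheme of $B$-module structures on $V$ extending the $H$-module structure, the simple modules form an open subscheme $\cR^\circ$. By the Artin-Procesi theorem it is a principal $G/\kk^\times$-bundle over $X^\circ$. Let $\cR$ be its reduced closure. This is an integral affine $G$-variety with $\kk(\cR)^G=K$. Since $Z$ acts by scalars on its points, we have a morphism $\cR\to X$.

\begin{lem}\label{invariants}
Let $U\subseteq X$ be the complement of a finite set of closed points. Every invariant regular function $f$ on the preimage of $U$ in $\cR$ belongs to $Z$.
\end{lem}

\begin{proof}
We have $f\in K$. Let $\mathfrak p$ be a height one prime of $Z$, so that $\mathfrak p\in U$. Choose a discrete valuation ring $O$ dominating $Z_{\mathfrak p}$ in a finite splitting field of $Q$. A $B$-stable $O$-lattice in the simple module gives an $O$-point of $\cR$ over $U$. Hence $f\in O\cap K=Z_{\mathfrak p}$. Now use the normality of $Z$.
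\end{proof}

Fix a homomorphism $\theta:K_0(H)\to\mathbb Z$ such that $\theta(H)=0$ and $\theta(V')\ne0$ for every nonfree $H$-submodule $V'\subset V$. This only requires avoiding finitely many hyperplanes. A finite dimensional $B$-module $E$ is \emph{semistable} if $\theta(E)=0$ and $\theta(E')\ge0$ for all submodules $E'$. Semistable modules form an abelian category closed under extensions, whose simple objects are the \emph{stable} modules. Let $\cS$ be the category of semistable modules whose stable factors are all $H$-free. It is preserved by $\nu$. By the choice of $\theta$, it contains every semistable module in $\cR$.

By \cite{Ki} and Lemma \ref{invariants}, the quotient $Y_0=\cR^{ss}/\!\!/G$ is projective over $X$, and its closed points correspond to the isomorphism classes of modules in $\cR$ which are direct sums of stable modules. The map $Y_0\to X$ is an isomorphism over $X^\circ$. Let $Y$ be the normalization of $Y_0$. For a closed point $y\in Y$, let $M_y\in\cR$ be the corresponding module, and let $\Sigma_y$ be the set of isomorphism classes of its stable summands. Then $|\Sigma_y|\le m$, and $y\mapsto M_y$ has finite fibers.

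The equivariant maps from $\cR^{ss}$ to $\End_\kk(V)$ form a coherent torsion-free sheaf of algebras on $Y_0$, equal to $B$ over $X^\circ$. We regard it as a subsheaf of $Q$, and define $\B\subset Q$ to be the reflexive hull of the $\cO_Y$-module it generates. Thus $\B$ is a coherent reflexive sheaf of orders containing $B$. We identify a $\B$-module of finite length with its space of sections.

\begin{lem}\label{order}
Let $y\in Y$ be a closed point.
\begin{enumerate}
\item $\nu\Sigma_y=\Sigma_y$, and $\mu$ extends to an $\cO_Y$-algebra automorphism of $\B$.
\item A $\B$-module $F$ of finite length supported at $y$ is semistable as a $B$-module, and its stable factors belong to $\Sigma_y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Twisting by $\mu$ is an automorphism of $\cR$ over $X$ which commutes with $G$. The induced automorphism of $Y_0$ is the identity on $X^\circ$, hence everywhere. Both assertions follow.

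(2) Up to Morita equivalence, $B$ is a quotient of a path algebra whose vertices are the simple $H$-modules. Semi-invariants of quivers are spanned by determinants \cite{DW}. Hence there are idempotents $f_a,g_b\in H$ and a matrix $\sigma$ with entries $\sigma_{ab}\in f_aBg_b$ with the following properties. The map
$$\sigma_E:\bigoplus\nolimits_b g_bE\longrightarrow\bigoplus\nolimits_a f_aE$$
is bijective for $E=M_y$, and for all $E$ the dimension of its target minus that of its source is a fixed positive multiple of $\theta(E)$.

The entries of $\sigma^{-1}$ are equivariant maps on $\{\det\sigma\ne0\}$, so they lie in $\B_y$. Let $B_\sigma$ be the algebra that they generate together with $B$. It acts on $F$, and on $M_y$ by evaluation. If $E$ is a finite dimensional $B_\sigma$-module and $E'$ is a $B$-submodule, then $\sigma_{E'}$ is injective. So $\theta(E')\ge0$, with equality exactly when $E'$ is a $B_\sigma$-submodule. Therefore $E$ is semistable, and its stable factors are its composition factors over $B_\sigma$.

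If $b\in B_\sigma$ kills $M_y$, then its reduced characteristic polynomial is $T^N$ modulo $\mathfrak m_y$. So $b^N\in\mathfrak m_y\B_y$, and $b$ is nilpotent on $F$. Thus the annihilator of $M_y$ kills every composition factor of $F$, and these factors occur in $M_y$.
\end{proof}

We will study the adjoint functors
$$\Psi=\B\Lo_B-:\Db(\fmod B)\to\Db(\coh\B),\qquad \Phi=\mathbf R\Gamma(Y,-).$$

\subsection{Determinants and the finiteness of supports}

\begin{lem}\label{det}
Let $E$ be $H$-free and let $M\in\cR$. If $\Ext_B^*(E,M)$ vanishes outside two consecutive degrees, then it vanishes.
\end{lem}

\begin{proof}
Let $P_\bullet$ be a finite resolution of $E$ by finitely generated projectives. Since $[E]=0$, we may assume that $P_{\mathrm{even}}\cong P_{\mathrm{odd}}$ after adding a contractible complex. Then $\mathcal K=\Hom_B(P_\bullet,V\otimes\cO_\cR)$ is an equivariant complex of vector bundles on $\cR$, and its determinant has an equivariant trivialization.

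The complex $\mathcal K$ is exact over the complement $U\subset X$ of the support of $E$. This gives a second equivariant trivialization over $U$. Let $f$ be the ratio of the two. By Lemma \ref{invariants}, both $f$ and $f^{-1}$ lie in $Z$.

Over the local ring $O$ of $\cR$ at $M$, the hypothesis makes $\mathcal K$ the sum of a contractible complex and a two-term complex $O^r\to O^{r'}$ whose matrix $\delta$ vanishes at $M$. Generic exactness gives $r=r'$, and $f$ is $(\det\delta)^{\pm1}$ times a unit. As $f$ is a unit, $r=0$.
\end{proof}

\begin{lem}\label{Langton}
Let $\Sigma_y=I\sqcup J$ with $I$ and $J$ nonempty. There is a semistable $M\in\cR$, with the same stable factors as $M_y$, such that all stable quotients of $M$ lie in $I$ and some stable submodule of $M$ lies in $J$.
\end{lem}

\begin{proof}
Choose a $\kk[[t]]$-point of $\cR$ with special point $M_y$ and generic point in $\cR^\circ$. It is a lattice in a simple $B\otimes\kk((t))$-module. Every $B$-stable lattice $L$ in this module is $H$-isomorphic to $V[[t]]$, so $L/tL\in\cR$.

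Suppose $L/tL$ is semistable with the same factors as $M_y$, and has a stable quotient $S$. Put $L'=\ker(L\to S)$. The exact sequence
\begin{equation}\label{modification}
0\to S\to L'/tL'\to\ker(L/tL\to S)\to0
\end{equation}
shows that $L'/tL'$ is again semistable with the same factors.

A chain $L=L_0\supset L_1\supset\cdots$ of such modifications with all quotients in $J$ must stop. Indeed, the stable factors of $L/L_i$ lie in $J$, so $L_i\not\subseteq tL$. By completeness $\bigcap L_i\ne0$. By simplicity this intersection has full rank, hence finite colength in $L$. The same holds with $I$ in place of $J$.

Now modify along quotients in $I$ as long as possible. The reduction of the resulting lattice has a stable quotient in $J$. Then modify along quotients in $J$ as long as possible, which takes at least one step. The final reduction has all its stable quotients in $I$, and has a submodule in $J$ by \eqref{modification}.
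\end{proof}

\begin{prop}\label{finite}
Let $S\in\cS$ be stable.
\begin{enumerate}
\item If $S\notin\Sigma_y$, then $\Ext^*_B(S,M_y)=0$.
\item There are only finitely many $y$ with $S\in\Sigma_y$.
\item For $E\in\cS$, the complex $\Psi E$ is supported on the finite set of points $y$ such that $\Sigma_y$ contains a stable factor of $E$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Neither $S$ nor $\nu S$ lies in $\Sigma_y$. So the groups vanish in degrees $0$ and $d$ by Lemma \ref{basic}(3). Since $d\le3$, Lemma \ref{det} applies.

(2) We claim that if $\Sigma=\Sigma_y$ and $\Sigma'=\Sigma_{y'}$ meet, then one contains the other. Suppose not. By Lemma \ref{Langton} there are $M,M'\in\cR$, with the stable factors of $M_y$ and $M_{y'}$ respectively, such that
\begin{enumerate}
\item[(a)] no stable quotient of $M$ lies in $\Sigma'$,
\item[(b)] no stable quotient of $M'$ lies in $\Sigma$,
\item[(c)] some stable submodule of $M'$ lies in $\Sigma$.
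\end{enumerate}
By (b), Lemma \ref{basic}(3) and the equality $\nu\Sigma=\Sigma$, we have $\Ext^d_B(E,M')=0$ for every semistable $E$ with factors in $\Sigma$. By (a), $\Hom_B(M,M')=0$. Hence $\Ext^*_B(M,M')=0$ by Lemma \ref{det}.

Let $E\subseteq M$ be any semistable submodule. It follows that
$$\Ext^{d-1}_B(E,M')\cong\Ext^d_B(M/E,M')=0.$$
So $\Ext^*_B(E,M')$ is concentrated in degrees $0$ and $1$, and it vanishes by a second application of Lemma \ref{det}. Letting $E$ run through a Jordan-H\"older filtration of $M$, we get $\Ext^*_B(S',M')=0$ for all $S'\in\Sigma$. This contradicts (c) and proves the claim.

Thus the sets $\Sigma_y$ containing $S$ form a chain. Since they have at most $m$ elements, there are finitely many of them. Each arises from finitely many modules $M_y$, hence from finitely many points.

(3) Let $y$ be outside this set and let $F$ be a simple $\B_y$-module. By (1) and Lemma \ref{order}(2), $\RHom_{\B_y}((\Psi E)_y,F)=\RHom_B(E,F)=0$. If $(\Psi E)_y$ were nonzero, its top cohomology would have a simple quotient. So $(\Psi E)_y=0$.
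\end{proof}

\subsection{The twisted trace}

Let $C$ be the \v Cech complex of $\B$ for a finite affine cover of $Y$. It is a dg $Z$-algebra containing $B$, with finitely generated cohomology, and $\mu$ acts on it. We have $\Phi\Psi E=C\Lo_BE$. The map $Q\to C\otimes_ZK$ is a quasi-isomorphism, so $\rk C=1$.

\begin{lem}\label{trace}
The map $B\to C$ has a left inverse in the derived category of left $B$-modules, and also in that of right $B$-modules.
\end{lem}

\begin{proof}
For right $B$-modules, write $\Hom^\mu$ for the additive maps $\phi$ with $\phi(pb)=\phi(p)\mu(b)$. If $P$ is finitely generated projective with dual basis $(p_i,p_i^*)$, and $\phi\in\Hom^\mu(P,P)$, put
$$\tr\phi=\sum\nolimits_i w\big(p_i^*(\phi(p_i))\big)\in Z_0.$$
The identity $w(ba)=w(a\mu(b))$ shows that this does not depend on the dual basis, and that $\tr(g\phi)=\tr(\phi g)$ for $B$-linear $g$. So for a bounded complex $P$ of such modules, the alternating sum of traces is a chain map $\Hom^\mu(P,P)\to Z_0$, compatible with homotopy equivalences.

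Choose such a complex with a quasi-isomorphism $\epsilon:P\to C$. Define $\lambda(c)(p)=c\,\mu(\epsilon(p))$. The chain maps
$$C\xrightarrow{\ \lambda\ }\Hom^\mu(P,C)\xleftarrow{\ \sim\ }\Hom^\mu(P,P)\longrightarrow Z_0$$
give a morphism $\widetilde w:C\to Z_0$ in the derived category of $Z_0$. Its restriction to $B$ is $w$. Indeed, this can be checked over the fraction field of $Z_0$, where $P$ can be replaced by $Q$, and the trace of $x\mapsto b\mu(x)$ is $w(b)$.

By adjunction, $\widetilde w$ gives a morphism $C\to\RHom_{Z_0}(B,Z_0)=\omega$ of left modules, and another of right modules. Each restricts to the isomorphism $B\to\omega$ sending $1$ to $w$.
\end{proof}

\begin{prop}\label{points}
For every $\B$-module $F$ of finite length, the counit $\Psi\Phi F\to F$ is an isomorphism.
\end{prop}

\begin{proof}
Let $E\in\cS$. By Proposition \ref{finite}(3), $H^0(C\Lo_BE)=\B\otimes_BE$, and this has finite length. So the retraction of right modules in Lemma \ref{trace} gives $Z$-linear maps
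$$\rho_E:\B\otimes_BE\to E,$$
natural in $E\in\cS$, with $\rho_E(b\otimes x)=bx$ for $b\in B$.

We claim that $\rho_F$ is the action map. We may assume that $F$ is supported at one point $y$. Let $\Lambda$ be the semilocalization of $\B$ at the finite set $\{y'\mid\Sigma_{y'}\cap\Sigma_y\ne\emptyset\}$. Then $\B\otimes_BF=\Lambda\otimes_BF$ for all such $F$. For $F_n=\B_y/\mathfrak m_y^n\B_y$, the maps $b\mapsto\rho_{F_n}(b\otimes1)$ are compatible. They define a $Z$-linear map from $\Lambda$ to the completion $\widehat\B_y$, which agrees with the canonical map on $B$. As $\Lambda/B$ is a torsion $Z$-module and $\widehat\B_y$ is torsion-free, the two maps are equal. Every $x\in F$ is the image of $1$ under some $\B$-linear map $F_n\to F$, so the claim follows by naturality.

Apply naturality once more, to the $B$-linear map $\eta:F\to F'=\B\otimes_BF$, $x\mapsto1\otimes x$. By the claim for $F'$,
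$$\eta\circ\rho_F=\rho_{F'}\circ(1\otimes\eta)=\mathrm{id}_{F'}.$$
Hence the action map $H^0(\Psi F)\to F$ is bijective.

At a closed point, $\Psi F$ is a complex in degrees $[-d,0]$ whose terms have depth at least two, because $\B$ is reflexive. Its cohomology has finite length. By the acyclicity lemma, $H^{-i}(\Psi F)=0$ for $i>d-2$, and so for $i\ge2$. Finally, \eqref{euler} gives
$$\dim H^0(\Psi F)-\dim H^{-1}(\Psi F)=\chi(C\Lo_BF)=\dim F.$$
Therefore $H^{-1}(\Psi F)=0$.
\end{proof}

\subsection{McKay correspondence for PI AS regular algebras}

\begin{defn}
A \emph{projective crepant resolution} of $A$ consists of a normal variety $Y$, projective and birational over $\Spec Z$, and a coherent sheaf of $\cO_Y$-orders $\A\subset D$ containing $A$, with the following properties.
\begin{enumerate}
\item For each closed point $y$, every simple $\A_y$-module has projective dimension $d$.
\item $\omega_\A\cong\A\otimes_A\omega_A$. Here $\omega_A=\Hom_{Z_0}(A,Z_0)$ and $\omega_\A=\mathbf R\mathcal Hom(\A,\pi^!Z_0)$, where $\pi:Y\to\Spec Z_0$ is the structure map.
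\end{enumerate}
\end{defn}

When $A$ is commutative, $\A=\cO_Y$ and this is the usual notion.

\begin{thm}\label{PI-thm}
Let $H$ act specially on a noetherian PI AS regular algebra $R$ of dimension two or three. Then $(Y,\A)$, with $\A=e\B e$, is a projective crepant resolution of $R^H$, and $\mathbf R\Gamma(Y,\A)=R^H$. The functor
$$e\B\Lo_B-:\Db(\fmod R\#H)\longrightarrow\Db(\coh\A)$$
is an equivalence. It sends $Be$ to $\A$, and it identifies the $H$-free stable modules with the simple $\A$-modules.
\end{thm}

\begin{proof}
Let $W$ be the cone of $B\to C$. By Proposition \ref{points}, $W\Lo_BF=0$ for every simple $\B$-module $F$. Hence $W\Lo_B\B=0$ by Nakayama's lemma, and taking $\mathbf R\Gamma$ gives $W\Lo_BC=0$. By the retraction of left modules in Lemma \ref{trace}, $W=0$. So $\mathbf R\Gamma(Y,\B)=B$, and $\Psi$ is fully faithful.

Suppose that $\mathcal F\in\Db(\coh\B)$ and $\Phi\mathcal F=0$. For every simple $\B$-module $F$,
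$$\RHom_\B(F,\mathcal F)=\RHom_\B(\Psi\Phi F,\mathcal F)=\RHom_B(\Phi F,\Phi\mathcal F)=0.$$
If $\mathcal F$ were nonzero at a closed point, its lowest nonzero local cohomology there would have a simple submodule, contradicting this vanishing. So $\mathcal F=0$. Applied to the cones of the counit, this shows that $\Psi$ is an equivalence.

For simple $\B$-modules $F$ and $F'$ we now have $\Ext^i_\B(F,F')=\Ext^i_B(F,F')$. This is zero for $i>d$. It is nonzero for $i=d$ and $F'=\nu F$, which is a $\B$-module by Lemma \ref{order}(1). So $F$ has projective dimension $d$. By Proposition \ref{finite}(3), $\Psi$ identifies $\cS$ with the $\B$-modules of finite length.

Every simple $\B$-module is $H$-free, so it is not killed by $e$. Hence $\B e\B=\B$, and $\mathcal F\mapsto e\mathcal F$ is a Morita equivalence from $\B$ to $\A$. Only crepancy remains. By Grothendieck duality, $\Phi\,\omega_\B=\RHom_{Z_0}(B,Z_0)=\omega$, so $\omega_\B=\B\otimes_B\omega=\B w$. Since $w$ commutes with $e$, both $\omega_A=e\omega e$ and $\omega_\A=e\omega_\B e$ are freely generated by $ew$.
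\end{proof}

The duality $\mathbf R\mathcal Hom_\B(-,\B)$ shows that $\B$ also generates $\Db(\coh\B^{\mathrm{op}})$. So $\mathbf R\Gamma$ is an equivalence for right modules as well.

\section{Applications to algebras without a polynomial identity}

From now on $\kk$ has characteristic zero. The center of $R^H$ may be trivial, so we describe a resolution by its homogeneous coordinates.

An \emph{indexed algebra} is an algebra $S=\bigoplus_{i\ge j\ge0}S_{ij}$ which multiplies like lower triangular matrices and has local units $1_i\in S_{ii}$. It is \emph{noetherian} if each module $S1_j$ is noetherian. Let $\gr S$ be the category of finitely generated modules $M=\bigoplus M_i$, where $M_i=1_iM$. Let $\qgr S$ be its quotient by the \emph{torsion} modules, those with $M_i=0$ for $i\gg0$. The image of $S1_0$ is the \emph{structure sheaf} $\cO$.

\begin{defn}\label{model}
Let $A$ be a noetherian domain with division ring of fractions $D$. A \emph{smooth projective model} of $A$ is a category $\qgr S$ of finite homological dimension, where $S$ is a noetherian indexed algebra such that
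\begin{enumerate}
\item the $S_{ij}$ are nonzero subspaces of $D$, multiplied as in $D$, and $S_{00}=A$;
\item $S_{ij}S_{jl}=S_{il}$ for all $i\ge j\ge l$.
\end{enumerate}
\end{defn}

For instance, by Serre's theorem the category $\coh\A$ of Theorem \ref{PI-thm} is such a model, with $S_{ij}=\Gamma(Y,\A\otimes\cL^{i-j})$ for a sufficiently ample line bundle $\cL$.

Let $R$ be AS regular of dimension $d\in\{2,3\}$ and generated in degree one. It is a noetherian domain \cite{ATV1,ATV2}. Let $H$ act specially on $R$, and define $B$, $e$ and $A$ as before.

\begin{lem}\label{reduction}
There are a finitely generated subring $\Lambda\subset\kk$, a valuation ring $\fo\supset\Lambda$ of $\kk$, and a flat model of $R$, $H$ and the action over $\Lambda$, with the following properties. The ring $\fo$ is henselian, and its residue field $\kappa$ is algebraically closed. The reduction $\bar R$ over $\kappa$ is a noetherian PI AS regular algebra of dimension $d$, and $\bar H$ is semisimple and acts specially on it.
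\end{lem}

\begin{proof}
Let $d=3$. Over any field, the regular algebras of dimension three generated in degree one are exactly the nondegenerate standard algebras \cite[Theorem 1]{ATV1}. This condition spreads out to all fibers over a suitable $\Lambda$. The fibers have the same Hilbert series, so the model is flat. For $d=2$ the condition is that the single quadratic relation is a nondegenerate tensor, and it spreads out too.

Enlarge $\Lambda$ so that $H$ and its action are defined over $\Lambda$, with $H_\Lambda$ a product of matrix algebras. Inner faithfulness means that $H$ acts faithfully on a finite sum of tensor powers of $R_1$ \cite{PQ}, which is an open condition. The homological determinant is trivial exactly when $H$ acts trivially on the line $\mathrm{Tor}^R_d(\kk,\kk)$ \cite[Lemma 5.10]{KKZ}. This line is spanned by the tensor defining $R$, whose invariance passes to the fibers.

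Let $\mathfrak n$ be a maximal ideal of $\Lambda$, and let $\fo$ be a valuation ring of $\kk$ dominating $\Lambda_{\mathfrak n}$. As $\kk$ is algebraically closed, $\fo$ is henselian and $\kappa$ is algebraically closed. The algebra $\bar R$ is defined over the finite field $\Lambda/\mathfrak n$. If $d=3$, its point scheme is a projective curve, $\mathbb P^2$ or $\mathbb P^1\times\mathbb P^1$, so the associated automorphism has finite order. Hence $\bar R$ is finite over its center \cite[Theorem 7.1]{ATV2}. If $d=2$, apply this to $\bar R[z]$.
\end{proof}

Apply Section 1 to $\bar B=\bar R\#\bar H$. The grading gives an action of $\kappa^\times$ on $\cR$ commuting with $G$. So $\kappa^\times$ acts on $(Y,\B)$, and $Y$ has an equivariant ample line bundle $\cL$. Put $U_n=\Gamma(Y,\B\otimes\cL^n)$. These are finitely generated graded right modules over $U_0=\bar B$, and the ring $\bigoplus_n U_n$ is noetherian. Replacing $\cL$ by a power, we may assume that it is globally generated and that
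\begin{equation}\label{ample}
H^{>0}(Y,\B\otimes\cL^n)=0\quad(n\ge0),\qquad U_a\,e\,U_b=U_{a+b}\quad(a,b\ge1).
\end{equation}
The equivalence for right modules gives
\begin{equation}\label{homs}
\RHom_{\bar B^{\mathrm{op}}}(U_j,U_i)=U_{i-j}\qquad(i\ge j).
\end{equation}

We call the degree coming from $R$ the \emph{internal} degree. The following form of Nakayama's lemma will be used in each internal degree. If a complex of finite free $\fo$-modules is exact at some position after reduction to $\kappa$, then it is exact there after every base change. If it is bounded and its reduction has cohomology only in degree zero, then its $H^0$ is free and commutes with base change.

\begin{lem}\label{lifting}
There are finitely generated graded right $B$-modules $T_n$, with $T_0=B$, each with an idempotent endomorphism $e$, such that the following hold for the indexed algebra $\widetilde S$ with $\widetilde S_{ij}=\Hom_{B^{\mathrm{op}}}(T_j,T_i)$.
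\begin{enumerate}
\item $T_n$, $e$ and $\widetilde S_{ij}$ have forms over $\fo$, finite free in each internal degree, which reduce to $U_n$, left multiplication by $e$, and $U_{i-j}$. Moreover $\Ext^{>0}_{B^{\mathrm{op}}}(T_j,T_i)=0$ for $i\ge j$.
\item $\widetilde S$ is noetherian, and $\widetilde S_{ij}\,e\,\widetilde S_{jl}=\widetilde S_{il}$ for $i>j>l$.
\item Put $T=\bigoplus_iT_i=\widetilde S1_0$. For each $n$, the module $T_{\ge n}=\bigoplus_{i\ge n}T_i$ has a resolution $P_\bullet$ by finite sums of modules $\widetilde S1_i$ with $i\ge n$, such that
\begin{equation}\label{coresolution}
0\to B\to K^0\to K^1\to\cdots,\qquad K^a=\Hom_{\widetilde S}(P_a,T),
\end{equation}
is exact. Each $K^a$ is a finite sum of modules $T_i$ with $i\ge n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $U$ be $eU_n$ or $(1-e)U_n$, and take a finite graded projective resolution of $U$. Its terms lift to $B_\Lambda$. The homogeneous differentials on the lifted terms form a scheme of finite type over $\Lambda$. This scheme is smooth at the given $\kappa$-point, since the obstructions lie in $\Ext^2(U,U)$, which is zero by \eqref{homs}. As $\fo$ is henselian, the differential lifts to $\fo$. The lifted complex resolves a flat lift of $U$. Let $T_n$ be the generic fiber of the sum of the two lifts, and let $e$ be the projection onto the first. The other assertions follow by applying Nakayama's lemma to the Hom complexes and using \eqref{homs}.

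(2) The equality lifts from \eqref{ample}. Let $M\subseteq\widetilde S1_j$ be a submodule which is homogeneous for the internal degree. Since $\fo$ is a valuation ring, the intersection of $M$ with the $\fo$-form is a direct summand in each index and internal degree. So it reduces to a submodule of $\bigoplus_iU_{i-j}$ with the same dimensions as $M$. Thus homogeneous submodules satisfy the ascending chain condition. Taking leading terms gives the same for all submodules, because each $\widetilde S_{ij}$ is bounded below in internal degree.

(3) Choose a homogeneous resolution of the required form for the reduction of $T_{\ge n}$. By flatness it lifts term by term to a resolution over $\fo$. It suffices to prove that \eqref{coresolution} is exact over $\kappa$. There the resolution sheafifies to a locally split exact sequence $\cdots\to\mathcal P_1\to\mathcal P_0\to\B\to0$, in which each $\mathcal P_a$ is a sum of sheaves $\B\otimes\cL^{-i}$. Its $\B$-dual is an exact complex, bounded below, whose terms have no higher cohomology by \eqref{ample}. So the complex of global sections, which is \eqref{coresolution}, is exact.
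\end{proof}

\begin{thm}\label{general-thm}
Let $H$ act specially on an AS regular algebra $R$ of dimension two or three generated in degree one. Put $S_{ij}=e\widetilde S_{ij}e$. Then $\qgr S$ is a smooth projective model of $R^H$, and there is an equivalence
$$\Db(\fmod R\#H)\simeq\Db(\qgr S)$$
sending $Be$ to $\cO$. In particular $\cO$ has endomorphism ring $R^H$ and no higher self-extensions, and $K_0(\qgr S)$ has a basis indexed by the simple $H$-modules.
\end{thm}

\begin{proof}
We first show that $\Theta=T\Lo_B-:\Db(\fmod B)\to\Db(\qgr\widetilde S)$ is an equivalence. A morphism in $\Db(\gr\widetilde S)$ with torsion cone is an isomorphism in large indices. Therefore
$$\Hom(\Theta B,\Theta B[a])=\varinjlim\nolimits_n\Ext^a_{\widetilde S}(T_{\ge n},T).$$
By \eqref{coresolution} this is $B$ for $a=0$ and zero otherwise. Since $B$ generates $\Db(\fmod B)$, the functor $\Theta$ is fully faithful. By Lemma \ref{lifting}(1), it sends $\RHom_{B^{\mathrm{op}}}(T_j,B)$ to $\widetilde S1_j$.

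Next we compare cohomological degrees. As $B$ has global dimension $d$, the functor $\Theta$ sends modules to complexes in degrees $[-d,0]$. Conversely,
\begin{equation}\label{amplitude}
H^b(\Theta E)=0\ \text{ for } a-d\le b\le a\quad\Longrightarrow\quad H^a(E)=0.
\end{equation}
Indeed, choose $n$ such that $H^b(T_i\Lo_BE)=0$ for these $b$ and all $i\ge n$. The truncation $K'=(K^0\to\cdots\to K^d)$ of \eqref{coresolution} has cohomology only in degrees $0$ and $d$. Since $\Ext^{d+1}$ vanishes, $B$ is a direct summand of $K'$ in the derived category. So $H^a(E)$ is a summand of $H^a(K'\Lo_BE)=0$.

Let $F\in\qgr\widetilde S$. Resolve it by finite sums of the objects $\widetilde S1_j$, and cut the resolution off at length $r>2d$. The resulting complex is isomorphic to some $\Theta E$. Its only cohomology is $F$ in degree $0$ and one object in degree $-r$. By \eqref{amplitude}, the cohomology of $E$ lies in degrees $[-r,d-r]\cup[0,d]$. Hence $\Theta\tau_{<0}E$ lies in degrees at most $d-r<-d$, while $\Theta\tau_{\ge0}E$ lies in degrees at least $-d$. It follows that $F\cong\Theta\tau_{\ge0}E$. So $\Theta$ is an equivalence. As $\tau_{\ge0}E$ lies in degrees $[0,d]$, the homological dimension of $\qgr\widetilde S$ is at most $2d$.

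The functor $M\mapsto eM$ preserves noetherian modules, so $S$ is noetherian. It identifies $\gr S$ with the quotient of $\gr\widetilde S$ by the modules killed by $e$. If $M$ is generated in indices less than $j$ and $eM_j=0$, then $M_i=0$ for all $i>j$ by Lemma \ref{lifting}(2). So $M$ is torsion if and only if $eM$ is, and $\qgr\widetilde S\simeq\qgr S$. Under this equivalence $\Theta(Be)$ becomes $\cO$.

Condition (2) of Definition \ref{model} follows from Lemma \ref{lifting}(2). It remains to check condition (1). Each $S_{ij}$ is nonzero, since $eU_{i-j}e\ne0$. After scaling, a nonzero homogeneous $\phi\in S_{ij}$ reduces to a nonzero section of $\A\otimes\cL^{i-j}$. This acts injectively on $eU_j$, because $\A$ is an order in a division ring. So $\phi:eT_j\to eT_i$ is injective. By leading terms, every nonzero element of $S_{ij}$ is injective.

Choose nonzero homogeneous elements $\phi_i\in S_{i0}$, with $\phi_0=1$. The cokernel of $\phi_i:A\to eT_ie$ has the same Hilbert series as its counterpart over $\kappa$, which is a torsion module. So it has smaller growth than $A$ and is a torsion $A$-module. Hence $\phi_i$ identifies $D$ with $eT_ie\otimes_AD$. The maps $\phi\mapsto\phi_i^{-1}\phi\,\phi_j$ embed the spaces $S_{ij}$ in $D$ compatibly with products, and $S_{00}=A$.

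The last assertion follows from $eBe=A$ and $K_0(B)\cong K_0(H)$.
\end{proof}

The model depends on the choices of $\theta$ and of the reduction, and we make no claim of uniqueness. We close with some examples.

\begin{ex}
Let $R$ be a polynomial ring and $H$ a group algebra. Then $m=1$ and $\A=\cO_Y$. Theorem \ref{PI-thm} recovers Theorem \ref{BKR} without the new intersection theorem.
\end{ex}

\begin{ex}
For $d=2$, the rings $R^H$ in Theorem \ref{general-thm} are the quantum Kleinian singularities of \cite{CKWZ1,CKWZ2}. So a derived geometric McKay correspondence, obtained in type $\mathbb A$ in \cite{CS}, holds in all types. This includes the actions of Hopf algebras which are neither commutative nor cocommutative.
\end{ex}

\begin{ex}
Zhu \cite{Zhu} derives the Auslander theorem for all finite groups of homological determinant one acting on $\kk_{-1}[x_1,x_2,x_3]$, or on a down-up algebra $A(\zeta+\zeta^{-1},-1)$ with $\zeta\ne\pm1$ a root of unity. By Theorem \ref{PI-thm}, each of these skew group algebras is derived equivalent to a projective crepant resolution of its invariant ring.
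\end{ex}

\begin{ex}
Let $R$ be a regular Sklyanin algebra, with generators $x_i$ $(i\in\mathbb Z/3)$ and relations $ax_{i+1}x_{i+2}+bx_{i+2}x_{i+1}+cx_i^2=0$. For very general parameters it is not PI. The Heisenberg group $G$ of order $27$ acts faithfully on $R$ and fixes its superpotential, so the action is special. By Theorem \ref{general-thm}, $R^G$ has a smooth projective model which is derived equivalent to $R\#G$. Its Grothendieck group has rank $11$, the number of conjugacy classes of $G$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{ATV1} M.~Artin, J.~Tate and M.~Van den Bergh, \emph{Some algebras associated to automorphisms of elliptic curves}, The Grothendieck Festschrift I, Birkh\"auser, 1990.

\bibitem{ATV2} M.~Artin, J.~Tate and M.~Van den Bergh, \emph{Modules over regular algebras of dimension 3}, Invent. Math. 106 (1991).

\bibitem{BK} R.~Bezrukavnikov and D.~Kaledin, \emph{McKay equivalence for symplectic resolutions of quotient singularities}, Proc. Steklov Inst. Math. 246 (2004).

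\bibitem{Bh} B.~Bhatt, \emph{Derived splinters in positive characteristic}, Compos. Math. 148 (2012).

\bibitem{Bo} M.~Boyarchenko, \emph{Quantization of minimal resolutions of Kleinian singularities}, Adv. Math. 211 (2007).

\bibitem{BKR} T.~Bridgeland, A.~King and M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001).

\bibitem{BH} K.~A.~Brown and C.~R.~Hajarnavis, \emph{Homologically homogeneous rings}, Trans. Amer. Math. Soc. 281 (1984).

\bibitem{Ch} D.~Chan, \emph{McKay correspondence for canonical orders}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem{CKWZ1} K.~Chan, E.~Kirkman, C.~Walton and J.~J.~Zhang, \emph{McKay correspondence for semisimple Hopf actions on regular graded algebras, I}, J. Algebra 508 (2018).

\bibitem{CKWZ2} K.~Chan, E.~Kirkman, C.~Walton and J.~J.~Zhang, \emph{McKay correspondence for semisimple Hopf actions on regular graded algebras, II}, J. Noncommut. Geom. 13 (2019).

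\bibitem{CS} S.~Crawford and S.~J.~Sierra, \emph{Resolutions of type $\mathbb A$ quantum surface singularities}, arXiv:2510.07137.

\bibitem{DW} H.~Derksen and J.~Weyman, \emph{Semi-invariants of quivers and saturation for Littlewood-Richardson coefficients}, J. Amer. Math. Soc. 13 (2000). For quivers with oriented cycles, see M.~Domokos and A.~N.~Zubkov, \emph{Semi-invariants of quivers as determinants}, Transform. Groups 6 (2001).

\bibitem{GS} I.~Gordon and J.~T.~Stafford, \emph{Rational Cherednik algebras and Hilbert schemes}, Adv. Math. 198 (2005).

\bibitem{KV} M.~Kapranov and E.~Vasserot, \emph{Kleinian singularities, derived categories and Hall algebras}, Math. Ann. 316 (2000).

\bibitem{Ki} A.~D.~King, \emph{Moduli of representations of finite dimensional algebras}, Quart. J. Math. Oxford 45 (1994).

\bibitem{KKZ} E.~Kirkman, J.~Kuzmanovich and J.~J.~Zhang, \emph{Gorenstein subrings of invariants under Hopf algebra actions}, J. Algebra 322 (2009).

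\bibitem{La} S.~G.~Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975).

\bibitem{LB} L.~Le Bruyn, \emph{Three talks on noncommutative geometry@n}, arXiv:math/0312221.

\bibitem{LZ} H.~Li and R.~Zhu, \emph{Pertinency, prime smash products, and Auslander isomorphisms for graded algebras}, arXiv:2612.03241.

\bibitem{PQ} D.~S.~Passman and D.~Quinn, \emph{Burnside's theorem for Hopf algebras}, Proc. Amer. Math. Soc. 123 (1995).

\bibitem{Qu} D.~Quillen, \emph{Higher algebraic K-theory I}, Lecture Notes in Math. 341, Springer, 1973.

\bibitem{RRZ} M.~Reyes, D.~Rogalski and J.~J.~Zhang, \emph{Skew Calabi-Yau algebras and homological identities}, Adv. Math. 264 (2014).

\bibitem{Sc} A.~Sciandra, \emph{The Auslander isomorphism for actions of semisimple Hopf algebras}, arXiv:2612.21196.

\bibitem{SZ} J.~T.~Stafford and J.~J.~Zhang, \emph{Homological properties of (graded) Noetherian PI rings}, J. Algebra 168 (1994).

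\bibitem{VdB} M.~Van den Bergh, \emph{Non-commutative crepant resolutions}, The legacy of Niels Henrik Abel, Springer, 2004.

\bibitem{Zhu} R.~Zhu, \emph{Auslander theorem for PI Artin-Schelter regular algebras}, Proc. Amer. Math. Soc. 151 (2023).

\end{thebibliography}

\end{document}
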